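\documentclass[10pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}

\begin{document}\raggedbottom

\title[A short proof of the Eyring--Kramers law on stars]
{A short proof of the Eyring--Kramers law for \\ the contact process on stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Jo's sharp asymptotic formula for the mean
extinction time of the contact process on a star with $N$ leaves.
The earlier proof combines fine estimates of a stationary measure with
non-reversible potential theory.
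We show instead that the expected time for which the hub is infected is
exactly a one-dimensional integral of beta type, and that the remaining
time is smaller by a factor of order $N$.
Each fact follows by applying the generator to one explicit function.
The argument also covers every initial state and gives an error term
$O(N^{-1})$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the contact process of Harris \cite{harris}, each vertex of a graph is
healthy or infected. An infected vertex heals at rate $1$ and infects each
healthy neighbor at rate $\lambda$. A standard reference is
\cite[Part I]{liggett}. On a finite graph the infection disappears after a
finite \emph{extinction time}, and one asks how this time grows with the graph.

When $\lambda$ is large the process is metastable. Its extinction time is
exponential in the number of vertices on connected graphs of bounded degree
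\cite{mmvy}, and nearly so on all connected graphs \cite{schapira}. For boxes
in $\mathbb{Z}^d$ the exponential rate is known to exist
\cite{durrett,mountford}. A formula for the mean that also identifies the
prefactor is called an Eyring--Kramers law; see \cite{bovier}. Such a formula
is classical for complete graphs, where the number of infected vertices is a
birth and death chain.

Stars were studied by Pemantle \cite{pemantle}, and their ability to store the
infection underlies many results on random graphs
\cite{chatterjee,huang-gw}. Huang and Durrett \cite{huang-gw} obtained bounds
on their survival time. The Eyring--Kramers law for stars is due to Jo
\cite[Theorem 2.1]{jo}, who credits Wang with the earlier identification of
the exponential rate. Jo's proof is the only one we know of. It makes the
process irreducible, estimates the resulting stationary measure in several
ranges of the number of infected leaves, and then computes a capacity from the
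non-reversible Dirichlet and Thomson principles by constructing test flows.

In this paper we prove the same law, in the slightly stronger form of
Theorem \ref{thm:main}, without stationary measures or capacities. The main
observation is that the backward equation for the mean extinction time has a
simple explicit solution if the clock runs only while the hub is infected.
A drift inequality shows that the time left out is negligible. The only facts
used without proof are Dynkin's formula for finite Markov chains, Euler's beta
integral and Stirling's formula.

Several ingredients have precedents. Ignoring the periods when the hub is
healthy is a familiar device \cite{cator,chatterjee,huang-per,jo}, and Huang
and Durrett \cite{huang-per} combine it with a supermartingale of the form
$z^n$, where $n$ counts infected leaves. Solving a recurrence with linear
coefficients by an integral of $z^n$ is Laplace's classical method
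\cite{milne}, and generating functions were used for extinction times of
chains with catastrophes by Brockwell \cite{brockwell}. The closest computation
is that of Cator and Van Mieghem \cite{cator}, reworked in
\cite[Section 3.1]{jo}, who solve the \emph{forward} equation of a modified
process on the star through a first-order differential equation. Our exact
formula is its counterpart for the \emph{backward} equation; see
Remark \ref{rem:origin}.

\section{Model and Main Results}\label{sec:model}

Fix $\lambda>0$ and consider the star with one hub and $N\ge 2$ leaves. Let
$h_t=1$ if the hub is infected at time $t$ and $h_t=0$ otherwise, and let $n_t$
be the number of infected leaves. Then $X_t=(h_t,n_t)$ is a Markov chain on
$\{0,1\}\times\{0,\dots,N\}$ with generator
\begin{align*}
Lf(0,n)&=n\,[f(0,n-1)-f(0,n)]+\lambda n\,[f(1,n)-f(0,n)],\\
Lf(1,n)&=\lambda(N-n)\,[f(1,n+1)-f(1,n)]+n\,[f(1,n-1)-f(1,n)]
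         +f(0,n)-f(1,n),
\end{align*}
where terms with a zero coefficient are omitted. The extinction time $\tau$ is
the hitting time of the absorbing state $(0,0)$. The constant $C$, which may
change from line to line, and the constants implied by $O(\cdot)$ depend only
on $\lambda$.

\begin{theorem}[Eyring--Kramers law]\label{thm:main}
Let
\[
M_N=\kappa_\lambda\,N^{-\frac{1}{1+2\lambda}}
    \Bigl(\frac{(1+\lambda)^2}{1+2\lambda}\Bigr)^{N},
\qquad
\kappa_\lambda=\Bigl(\frac{1+\lambda}{\lambda}\Bigr)^{\frac{2}{1+2\lambda}}
    \Gamma\Bigl(\tfrac{2(1+\lambda)}{1+2\lambda}\Bigr).
\]
Then, uniformly over all states $(h,n)$,
\begin{equation}\label{eq:main}
\EE_{(h,n)}\tau=M_N\Bigl[1-\frac{1-h}{(1+\lambda)^{n}}+O(N^{-1})\Bigr].
\end{equation}
In particular, for each $0<\varepsilon\le 1$ we have
$\EE_{(h,n)}\tau=M_N(1+o(1))$ as $N\to\infty$, uniformly over $h\in\{0,1\}$
and $\varepsilon N\le n\le N$, and
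\begin{equation}\label{eq:rate}
\lim_{N\to\infty}\ \sup_{h\in\{0,1\},\ \varepsilon N\le n\le N}
\frac1N\log\EE_{(h,n)}\tau=2\log(1+\lambda)-\log(1+2\lambda).
\end{equation}
\end{theorem}

The two assertions after \eqref{eq:main} are the content of
\cite[Theorem 2.1]{jo}.

Section \ref{sec:infected} computes the expected time spent with an infected
hub, first exactly and then asymptotically. Section \ref{sec:proof} bounds the
time spent with a healthy hub and deduces the theorem.

\section{Occupation Time of the Infected Hub}\label{sec:infected}

Write $\EE_x\tau=T_1(x)+T_0(x)$, where
\[
T_1(x)=\EE_x\int_0^\tau h_t\,dt,\qquad
T_0(x)=\EE_x\int_0^\tau (1-h_t)\,dt .
\]
The chain is finite and can reach $(0,0)$ from every state, so
$\EE_x\tau<\infty$. Hence Dynkin's formula holds for every function $f$ on the
state space:
\begin{equation}\label{eq:dynkin}
f(0,0)-f(x)=\EE_x\int_0^\tau Lf(X_t)\,dt .
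\end{equation}

\subsection{Exact Formula}

Set
\[
\gamma=\frac{1}{1+2\lambda},\qquad \rho=\gamma\lambda^2,\qquad
w(y)=y^{\gamma-1}(1+\rho y)^{-N-1-\gamma}\quad(y>0).
\]
For $y\in[0,1]$, put $z=\frac{1+\lambda y}{1+\lambda}$ and
$s_n=\sum_{j=0}^{n-1}z^j$, with $s_0=0$. Define a function $q_y$ on the state
space by
\[
q_y(0,n)=\lambda z s_n,\qquad q_y(1,n)=1+\lambda y s_n .
\]

\begin{proposition}[Integral representation]\label{prop:exact}
For every state $x$,
\begin{equation}\label{eq:exact}
T_1(x)=\gamma(1+\rho)^{N+\gamma}\int_0^1 q_y(x)\,w(y)\,dy .
\end{equation}
\end{proposition}

\begin{proof}
The definition of $z$ gives
\begin{equation}\label{eq:z}
\lambda(z-y)=1-z,\qquad 1+\rho y=\gamma(1+\lambda)(1+\lambda z).
\end{equation}
By the first identity, $q_y(1,n)-q_y(0,n)=1-(1-z)s_n=z^n$. Since also
$s_{n+1}-s_n=z^n$, we find
\begin{align*}
Lq_y(0,n)&=-\lambda n z^n+\lambda n z^n=0,\\
Lq_y(1,n)&=\lambda^2(N-n)yz^n-\lambda n y z^{n-1}-z^n
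          =(\lambda^2Ny-1)z^n-\lambda n y(1+\lambda z)z^{n-1}.
\end{align*}
The weight $w$ turns the last expression into a derivative. Indeed, by the
product rule and the second identity in \eqref{eq:z},
\begin{align*}
\frac{d}{dy}\Bigl[y^\gamma(1+\rho y)^{-N-\gamma}z^n\Bigr]
&=w(y)\Bigl[(\gamma-\rho Ny)z^n
   +\frac{\lambda n}{1+\lambda}\,y(1+\rho y)z^{n-1}\Bigr]\\
&=-\gamma\,w(y)\,Lq_y(1,n).
\end{align*}
Let $F(x)$ be the right-hand side of \eqref{eq:exact}, which is finite because
$\gamma>0$. Then $F(0,0)=0$ and $LF(0,n)=0$. As $z=1$ at $y=1$, we also have
\[
LF(1,n)=-(1+\rho)^{N+\gamma}
  \Bigl[y^\gamma(1+\rho y)^{-N-\gamma}z^n\Bigr]_{y=0}^{y=1}=-1 .
\]
Thus $LF(h,n)=-h$, and \eqref{eq:dynkin} gives $F=T_1$.
\end{proof}

\begin{remark}\label{rem:origin}
The formula can be found as follows. The function equal to $z^{n+1}$ at $(0,n)$
and to $yz^n$ at $(1,n)$ is harmonic at all states with a healthy hub exactly
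when $z=\frac{1+\lambda y}{1+\lambda}$. Subtracting it from its value at
$(0,0)$ and multiplying by $\lambda/(1-z)$ produces $q_y$. Requiring
$w\,Lq_y(1,n)$ to be the derivative of $z^n$ times a function independent of
$n$ gives a first-order differential equation for $w$. The resulting factor
$y^\gamma(1+\rho y)^{-N-\gamma}$ is, up to a constant, the reciprocal of the
homogeneous solution
$(z-\frac{1}{1+\lambda})^{-\gamma}(z+\frac1\lambda)^{N+\gamma}$ that appears in
the forward computation of \cite{cator} and \cite[Section 3.1]{jo}.
\end{remark}

\subsection{Asymptotic Analysis}

The weight $w$ is concentrated on $y$ of order $N^{-1}$, so we may replace
$q_y$ by its value at $y=0$, which is
\[
q_0(h,n)=1-\frac{1-h}{(1+\lambda)^n}\in[0,1].
\]

\begin{lemma}\label{lem:asymptotic}
Uniformly in $x$, we have $T_1(x)=M_N\,[q_0(x)+O(N^{-1})]$.
\end{lemma}

\begin{proof}
Put $q_y=0$ for $y>1$. We claim that
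\begin{equation}\label{eq:qbound}
|q_y(x)-q_0(x)|\le C(y+Ny^2)\qquad\text{for all $y>0$ and all $x$.}
\end{equation}
For $y\le\frac12$ we have $z\le\frac{2+\lambda}{2+2\lambda}<1$. Hence $s_n$ and
$ds_n/dy$ are bounded uniformly in $n$, and the left-hand side is at most $Cy$.
For $y>\frac12$, both $q_y(x)$ and $q_0(x)$ lie in $[0,1+\lambda N]$, and
$1+\lambda N\le CNy^2$. This proves \eqref{eq:qbound}.

Euler's integral
$\int_0^\infty t^{a-1}(1+t)^{-a-b}\,dt=\Gamma(a)\Gamma(b)/\Gamma(a+b)$,
valid for $a,b>0$, gives
\[
I_j:=\int_0^\infty y^jw(y)\,dy
=\frac{\Gamma(\gamma+j)\,\Gamma(N+1-j)}{\rho^{\gamma+j}\,\Gamma(N+1+\gamma)},
\qquad j=0,1,2 .
\]
Thus $I_1/I_0=O(N^{-1})$ and $I_2/I_0=O(N^{-2})$. By \eqref{eq:exact} and
\eqref{eq:qbound},
\[
T_1(x)=\gamma(1+\rho)^{N+\gamma}I_0\,\bigl[q_0(x)+O(N^{-1})\bigr].
\]
It remains to identify the factor in front, namely
\[
\gamma(1+\rho)^{N+\gamma}I_0
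=\Bigl(\frac{1+\rho}{\rho}\Bigr)^{\gamma}\,\Gamma(1+\gamma)\,
 \frac{\Gamma(N+1)}{\Gamma(N+1+\gamma)}\,(1+\rho)^N .
\]
By Stirling's formula, the ratio of gamma functions is
$N^{-\gamma}(1+O(N^{-1}))$. Since
\[
1+\rho=\frac{(1+\lambda)^2}{1+2\lambda},\qquad
\frac{1+\rho}{\rho}=\Bigl(\frac{1+\lambda}{\lambda}\Bigr)^2,\qquad
1+\gamma=\frac{2(1+\lambda)}{1+2\lambda},
\]
the factor equals $M_N(1+O(N^{-1}))$.
\end{proof}

\section{Proof of the Eyring--Kramers Law}\label{sec:proof}

\subsection{Healthy Hub Estimate}

When $n$ leaves are infected, a healthy hub waits a time of order $1/n$ to be
reinfected. This suggests a test function of order $1/n$.

\begin{lemma}\label{lem:healthy}
For every state $x$, we have $T_0(x)\le CN^{-1}\,T_1(x)$.
\end{lemma}

\begin{proof}
Let $k=1+4/\lambda$ and
\[
g(h,n)=\frac{2-h}{n+k}.
\]
Write $m=n+k$. For $n\ge1$, using $m-1\ge 4/\lambda$ and $n/m\ge 1/(k+1)$,
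\[
Lg(0,n)=\frac nm\Bigl(\frac{2}{m-1}-\lambda\Bigr)\le-\frac{\lambda}{2(k+1)} .
\]
For $n\ge0$, using $n\le m-1$ and $m+1\le 2m$,
\[
Lg(1,n)=\frac1m\Bigl(1+\frac{n}{m-1}+\frac{\lambda n}{m+1}
        -\frac{\lambda N}{m+1}\Bigr)
\le\frac{2+\lambda}{m}-\frac{\lambda N}{2m^2}
\le\frac{(2+\lambda)^2}{2\lambda N},
\]
where the last step maximizes a quadratic in $1/m$. Before time $\tau$, a
healthy hub implies $n_t\ge1$. Since $g$ is largest at $(0,0)$, formula
\eqref{eq:dynkin} yields
\[
0\le g(0,0)-g(x)\le-\frac{\lambda}{2(k+1)}\,T_0(x)
   +\frac{(2+\lambda)^2}{2\lambda N}\,T_1(x).\qedhere
\]
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:healthy} and \ref{lem:asymptotic}, uniformly in $x$,
\[
\EE_x\tau=T_1(x)\,(1+O(N^{-1}))=M_N\,[q_0(x)+O(N^{-1})],
\]
which is \eqref{eq:main}. If $n\ge\varepsilon N$, then
$(1+\lambda)^{-n}\le(1+\lambda)^{-\varepsilon N}\to0$, so
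$\EE_{(h,n)}\tau=M_N(1+o(1))$ uniformly over these states. Taking logarithms
gives \eqref{eq:rate}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bovier}
Bovier, A., and den Hollander, F. 2015.
\emph{Metastability: A Potential-Theoretic Approach}. Springer.

\bibitem{brockwell}
Brockwell, P. J. 1985.
The extinction time of a birth, death and catastrophe process and of a related
diffusion model. \emph{Adv. Appl. Probab.}, \textbf{17}, 42--52.

\bibitem{cator}
Cator, E., and Van Mieghem, P. 2013.
Susceptible-infected-susceptible epidemics on the complete graph and the star
graph: Exact analysis. \emph{Phys. Rev. E}, \textbf{87}, 012811.

\bibitem{chatterjee}
Chatterjee, S., and Durrett, R. 2009.
Contact processes on random graphs with power law degree distributions have
critical value 0. \emph{Ann. Probab.}, \textbf{37}, 2332--2356.

\bibitem{durrett}
Durrett, R., and Schonmann, R. H. 1988.
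The contact process on a finite set. II.
\emph{Ann. Probab.}, \textbf{16}, 1570--1583.

\bibitem{harris}
Harris, T. E. 1974.
Contact interactions on a lattice. \emph{Ann. Probab.}, \textbf{2}, 969--988.

\bibitem{huang-per}
Huang, X., and Durrett, R. 2019.
The contact process on periodic trees. arXiv:1909.10441.

\bibitem{huang-gw}
Huang, X., and Durrett, R. 2020.
The contact process on random graphs and Galton Watson trees.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, \textbf{17}, 159--182.

\bibitem{jo}
Jo, Y. 2024.
The Eyring--Kramers law for the extinction time of the contact process on
stars. arXiv:2405.09501.

\bibitem{liggett}
Liggett, T. M. 1999.
\emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}.
Springer.

\bibitem{milne}
Milne-Thomson, L. M. 1933.
\emph{The Calculus of Finite Differences}. Macmillan.

\bibitem{mountford}
Mountford, T. S. 1999.
Existence of a constant for finite system extinction.
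\emph{J. Stat. Phys.}, \textbf{96}, 1331--1341.

\bibitem{mmvy}
Mountford, T., Mourrat, J.-C., Valesin, D., and Yao, Q. 2016.
Exponential extinction time of the contact process on finite graphs.
\emph{Stochastic Process. Appl.}, \textbf{126}, 1974--2013.

\bibitem{pemantle}
Pemantle, R. 1992.
The contact process on trees. \emph{Ann. Probab.}, \textbf{20}, 2089--2116.

\bibitem{schapira}
Schapira, B., and Valesin, D. 2017.
Extinction time for the contact process on general graphs.
\emph{Probab. Theory Related Fields}, \textbf{169}, 871--899.

\end{thebibliography}

\end{document}
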